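# A short proof of Steiner's theorem on subgraphs of large odd girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steiner proved that, for fixed $p$ and $\varepsilon>0$ and large $k$, every graph of chromatic number at least $\exp^{(p)}(k^{3+\varepsilon})$ has a subgraph of chromatic number at least $k$ and odd girth at least $2p+3$. We give a short, self-contained proof, with a slightly better bound that holds for all $p\ge1$ and $k\ge2$. It replaces the multistage construction of OpenAI and Steiner by a single rule for colouring pairs of words.

## 1. Introduction

Graphs are finite and simple, logarithms are natural, and $\exp^{(p)}$ and $\log^{(p)}$ denote $p$-fold iterates. The *odd girth* of a graph is the length of a shortest odd cycle, or $\infty$ if there is none.

### Previous results

Erdős and Hajnal asked whether every graph of huge chromatic number has a subgraph of large girth and large chromatic number. Rödl [5] showed that one can find a triangle-free subgraph of large chromatic number, with a tower-type bound. Kohlmeyer and Kruer recently showed that one cannot in general avoid 4-cycles; see Nguyen and Walczak [3].

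Mohar and Wu [2] conjectured that one can avoid all short odd cycles. Steiner [6] proved this in the following form.

> For fixed odd $g\ge5$, fixed $\varepsilon>0$ and all sufficiently large $k$, every graph $G$ with $\chi(G)\ge \exp^{((g-3)/2)}(k^{3+\varepsilon})$ has a subgraph of chromatic number at least $k$ and odd girth at least $g$.

To my knowledge, this is the best known bound, and Steiner's is the only previous proof. It rests on his lower bound for multicolour Ramsey numbers of odd cycles [6, 7], which extends OpenAI's superexponential bound for triangles [4].

### What is new

We prove the following statement, which implies Steiner's theorem on taking $p=(g-3)/2$.

**Theorem 1.** *For all integers $p\ge1$ and $k\ge2$, every graph $G$ with*
$$\chi(G)\ \ge\ T_p(k):=\exp^{(p)}\!\big(16000\,k^3\log^4(2k)\big)$$
*has a subgraph of chromatic number greater than $k$ and odd girth at least $2p+3$.*

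The main contribution is the proof, which is all in Section 2 and quotes no results. It is simpler than the earlier proof in three ways.

1. **There is no inner recursion.** For each increase of the odd girth, [6] runs a multistage construction of edge colourings, auxiliary vertex colourings and bijections between colour sets, and verifies four invariants by induction. Here the vertices are words, and the colour of an edge is read directly from its two ends. The only property of cycles we need follows by looking at the smallest letter on the cycle.

2. **The vertex set comes from one use of the pigeonhole principle.** This replaces the families of palettes of prescribed size, one for each stage, and the estimates for the product of their cardinalities.

3. **No Ramsey asymptotics are needed.** The exact relation "$q$ colours on $2k^q$ vertices" reproduces itself at each step and immediately gives the theorem. We need neither the inverse Ramsey functions nor the Ramsey upper bound used in [6].

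Several ideas are retained from earlier work. Lemma 2 is a symmetric form of the hat-guessing strategy of Alon, Ben-Eliezer, Shangguan and Tamo [1, §4.1]. Applying that strategy to well-separated sets in order to choose edge colours is due to OpenAI [4]. Adding a second colour coordinate to raise the odd girth, and pulling the final colouring back to $G$, are due to Steiner [6].

Section 3 shows that Steiner's Ramsey bound and his theorem for general graph parameters also follow in a few lines.

## 2. The proof

Write $[n]=\{1,\dots,n\}$. For a word $u\in[n]^d$, let $u_c$ be its letter in position $c$, let $u^{-1}(j)$ be the set of positions of the letter $j$, and let $u|_A$ be its subword on a set $A$ of positions. Two words of equal length *meet* if they agree in at least one position.

**Lemma 2.** *Let $n\ge2$, $m=\lceil 2n\log n\rceil$ and $s=m+m^2$. There is a map $f:[n]^s\to[n]^s$ such that, for all $x,y\in[n]^s$, either $f(x)$ meets $y$ or $f(y)$ meets $x$.*

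*Proof.* Choose a map $r:[n]^m\to[n]^{m^2}$ uniformly at random. Say that $a\in[n]^m$ *misses* $b\in[n]^{m^2}$ if $r(a)$ does not meet $b$. The probability that some $b$ is missed by $m$ distinct words is at most
$$n^{m^2}\,(n^m)^m\,(1-1/n)^{m^3}<\big(n^2e^{-m/n}\big)^{m^2}\le1 .$$
So we can fix $r$ such that every $b$ is missed by fewer than $m$ words. Choose a word $t(b)\in[n]^m$ that meets all of them, by copying its $i$th letter from the $i$th such word.

For $x=(a,b)\in[n]^m\times[n]^{m^2}$, put $f(x)=(t(b),r(a))$. Let $y=(a',b')$. If $r(a)$ meets $b'$, then $f(x)$ meets $y$. Otherwise $a$ misses $b'$, so $t(b')$ meets $a$, and $f(y)$ meets $x$. ∎

**Lemma 3.** *Let $n\ge4$ and $d=\lceil200(n\log n)^3\rceil$. There are a set $W\subseteq[n]^d$ with $|W|\ge2(n/2)^d$ and an edge colouring of the complete graph on $W$, with colour set $[d]$, such that for every $c\in[d]$:*

*(a) the ends of each edge of colour $c$ have different letters in position $c$;*

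*(b) each cycle of colour $c$ has two vertices with the same letter in position $c$.*

*Proof.* Take $s$ and $f$ from Lemma 2. The value of $d$ is chosen so that
$$(d+1)^{2sn}\le2^{d-1}.\tag{1}$$
Indeed, $L=n\log n$ satisfies $5\le L\le n^2/e$, so $s\le6L^2$ and $d+1\le 10n^6+2\le n^8$. The left side of (1) is therefore at most $e^{96L^3}\le2^{192L^3}\le 2^{d-1}$.

**The vertices.** For each $P\subseteq[d]$, at most $(d+1)^{2s-1}$ sets $Q\subseteq[d]$, including $P$ itself, satisfy $|P\triangle Q|<2s$. We can therefore greedily label the subsets of $[d]$ with $(d+1)^{2s-1}$ labels so that distinct sets with the same label have $|P\triangle Q|\ge2s$. The *tag* of a set is its label together with its size. There are at most $(d+1)^{2s}$ tags, and distinct sets $P,Q$ with the same tag satisfy
$$|P\setminus Q|=|Q\setminus P|\ge s.\tag{2}$$

Classify the words $u\in[n]^d$ by the sequence of tags of $u^{-1}(1),\dots,u^{-1}(n)$, and let $W$ be a largest class. By (1),
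$$|W|\ge n^d/2^{d-1}=2(n/2)^d.$$

**The colours.** Given distinct $u,v\in W$, let $j$ be the least letter for which $P=u^{-1}(j)$ and $Q=v^{-1}(j)$ differ. Using (2), let $A$ consist of the first $s$ elements of $P\setminus Q$, and let $B$ consist of the first $s$ elements of $Q\setminus P$.

Exchanging the names of $u$ and $v$ exchanges $A$ and $B$. So by Lemma 2 we may assume that $f(u|_B)$ meets $v|_A$, say in the $i$th position. *Give $uv$ the colour $c$, where $c$ is the $i$th element of $A$.*

With this naming of its ends, the edge has two properties.

- **(i)** *We have $u_c<v_c$, and each letter smaller than $u_c$ occupies the same positions in $u$ as in $v$.* Since $c\in P$, we have $u_c=j$, so the second claim holds by the choice of $j$. It rules out $v_c<j$, while $c\notin Q$ rules out $v_c=j$.

- **(ii)** *The letter $v_c$ is determined by $u$, $c$ and the set $v^{-1}(u_c)$.* These data determine $j,P,Q,A,B$ and $i$, and $v_c$ is the $i$th letter of $f(u|_B)$.

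Property (i) gives (a).

**The cycles.** Suppose that the vertices of a cycle of colour $c$ all have different letters in position $c$. Let $u$ be the vertex with the smallest such letter, say $j$, and let $v,w$ be its two neighbours on the cycle.

On the path from $v$ to $w$ obtained by deleting $u$, all letters in position $c$ exceed $j$. Applying (i) to each edge of this path gives $v^{-1}(j)=w^{-1}(j)$. Applying (ii) to $uv$ and $uw$ now gives $v_c=w_c$, a contradiction. This proves (b). ∎

Call an edge colouring *$p$-good* if it has no monochromatic odd cycle of length at most $2p+1$. Equivalently, it has no monochromatic closed walk of odd length at most $2p+1$, since every odd closed walk contains an odd cycle.

**Lemma 4.** *For all $p\ge1$ and $k\ge2$, there is a $p$-good edge colouring of a complete graph $K_n$ with $q\ge1$ colours, where $n=2k^q\le T_p(k)$.*

*Proof.* We construct $p$-good colourings on $n_p$ vertices for $p=0,1,2,\dots$. For $p=0$, use one colour on $n_0=2k$ vertices.

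Suppose that $\tau$ is a $p$-good colouring with $q$ colours on the vertex set $[n]$, where $n=n_p=2k^q$. Apply Lemma 3, and discard words until $W$ has exactly
$$n_{p+1}:=2(n/2)^d=2k^{qd}$$
elements. If Lemma 3 gives $uv$ the colour $c$, recolour it with the pair $\big(c,\tau(u_cv_c)\big)$. This is well defined by (a), and there are $qd$ possible pairs.

Consider an odd cycle of length $\ell$ whose edges all have the new colour $(c,b)$. Its letters in position $c$ form a closed walk of length $\ell$ and colour $b$ under $\tau$. By (b), this walk repeats a vertex, so it splits into two shorter closed walks. One of them is odd and has length at most $\ell-2$. Hence $\ell-2>2p+1$, and the new colouring is $(p+1)$-good.

It remains to bound $n_p$. Since $2(n/2)^d\le n^{d-1}$, $\log n\le n/e$ and $n\ge 4$, we have
$$n_{p+1}^{10}\le\exp\big(2000\,n_p^3\log^4n_p\big)\le\exp\big(n_p^{10}\big).$$
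The first inequality gives $n_1^{10}\le T_1(k)$. Induction then gives $n_p^{10}\le T_p(k)$ for all $p\ge1$. ∎

**Proof of Theorem 1.** Take $n=2k^q$ and a $p$-good colouring $\tau$ from Lemma 4. By deleting vertices of $G$ one at a time, we may assume that $\chi(G)=n$. Fix a proper colouring $\gamma:V(G)\to[n]$, and give each edge $xy$ of $G$ the colour $\tau(\gamma(x)\gamma(y))$.

This edge colouring is $p$-good, because $\gamma$ maps monochromatic closed walks to monochromatic closed walks of the same length. Thus $G$ is the union of $q$ spanning subgraphs of odd girth at least $2p+3$. If all of them were $k$-colourable, the product of their colourings would give $\chi(G)\le k^q<n$, a contradiction. ∎

## 3. Two further consequences

This section is not needed for Theorem 1. It recovers two other results of [6].

Let $n,q,\tau$ be as in Lemma 4, and let $a\ge1$. We use the standard product colouring of the complete graph on $[n]^a$: the pair $uv$ receives the colour $(c,\tau(u_cv_c))$, where $c$ is the first position in which $u$ and $v$ differ. Projecting to position $c$ shows that this colouring is $p$-good. Pulling it back as in the proof of Theorem 1 gives:

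> (∗) Every graph of chromatic number at most $n^a$ is the union of $aq$ spanning subgraphs of odd girth at least $2p+3$.

Let $R_t(\mathcal O_p)$ be the least $N$ for which $K_N$ has no $p$-good colouring with $t$ colours.

**Corollary 5** (OpenAI [4] for $p=1$; Steiner [6, 7]). *For fixed $p\ge1$,*
$$R_t(\mathcal O_p)\ge(\log^{(p-1)}t)^{t/3-o(t)}.$$

*Proof.* Fix $0<\delta<1/3$, let $t$ be large, and apply Lemma 4 with $k=\lfloor(\log^{(p-1)}t)^{1/3-\delta}\rfloor$. Since $k^3\log^4(2k)=o(\log^{(p-1)}t)$, we have $q\le\log T_p(k)=o(t)$. The product colouring with $a=\lfloor t/q\rfloor$ gives
$$R_t(\mathcal O_p)>n^a\ge k^{t-q}=(\log^{(p-1)}t)^{(1/3-\delta-o(1))t}.$$
As $\delta$ was arbitrary, the result follows. ∎

Following [6], a nonnegative graph parameter $\varphi$ is *$\chi$-amenable* if:

- $\varphi(G_1\cup G_2)\le\varphi(G_1)\varphi(G_2)$ whenever $G_1$ and $G_2$ have the same vertex set;
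- for some constant $C\ge1$, every graph $G$ has a subgraph $G'$ with $C\varphi(G')\ge\max\{\varphi(G),\chi(G')\}$.

**Corollary 6** (Steiner [6]). *Fix a $\chi$-amenable parameter $\varphi$, an integer $p\ge1$ and $\varepsilon>0$. For all large $k$, every graph $G$ with $\varphi(G)\ge\exp^{(p)}(k^{3+\varepsilon})$ has a subgraph $F$ of odd girth at least $2p+3$ with $\varphi(F)>k$.*

*Proof.* Apply Lemma 4 with $2k$ in place of $k$, so that $n=2(2k)^q\le T_p(2k)$. Take $G'$ as in the definition, and choose $a\ge1$ with $n^{a-1}<C\varphi(G')\le n^a$.

Suppose that there is no such $F$. Applying (∗) to $G'$ gives $\varphi(G')\le k^{aq}$. Hence $(2k)^{aq}\le n^a<Cnk^{aq}$, so $2^{aq}<Cn$. Therefore
$$\varphi(G)\le Ck^{aq}\le C\big(C\,T_p(2k)\big)^{\log_2k}.$$
For large $k$, the right side is less than $\exp^{(p)}(k^{3+\varepsilon})$, a contradiction. ∎
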